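# The Relic Composition of Composite Inelastic Dark Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Composite inelastic dark matter is a heavy-light meson of a confining $SU(N_c)$ sector, and these mesons can fuse into heavy baryons in the early Universe. The outcome was previously classified numerically for $N_c=4$. This article treats every $N_c\ge4$ analytically, with dissociation included. When the first fusion is a bottleneck, the nonlinear reaction network is proved to reduce to two equations, with a relative error that stays small however far the mesons are depleted. For an endothermic first fusion, the surviving fraction obeys explicit two-sided bounds and follows a power law whose exponent is fixed by the spectrum. The solution contains a regime absent from the earlier classification, in which baryons dominate and the residual mesons almost all contain one heavy quark.

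## 1 Introduction

LZ has reported a nuclear recoil candidate at 248 keV with a global significance of $2.6\sigma$ [1]. The event has renewed interest in inelastic dark matter [2]. One interpretation [3] uses composite inelastic dark matter (CiDM) [4], in which a dark pion $\pi_d$ scatters into its hyperfine partner $\rho_d$. The signal is proportional to the fraction $f_\pi$ of the dark matter that survives in this form.

Alves, Behbahani, Schuster and Wacker [5] computed $f_\pi$ by integrating the Boltzmann equations for $N_c=4$ with one estimate of the cross sections, and found five regions of composition. Their analysis remains the reference treatment [6]. It regards dissociation as ending at confinement, and an endothermic first fusion as frozen out by then.

Later work addresses neighboring problems. Studies of dark nuclei cover growth to very large sizes, including growth behind a bottleneck [7,8]. Redi and Tesi [9] found the yield of exothermic dark deuterium formation and estimated that of tritium, setting meson emission aside as kinematically closed. Di Luzio, Di Valeriano and Nardi [10] integrated irreversible $SU(N_c)$ networks for a symmetric plasma during confinement. Heavy-light rearrangement has also been argued to have geometric cross sections [11], far above those used in [5], so a solution for general rates is needed.

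This article gives one. Let $E$ be the binding energy of two dark pions, and let $m>E$ be the mass of the particle emitted when they fuse. Then

$$
f_\pi\simeq\big[1+(1+\gamma)C\big]^{-1/(1+\gamma)},\qquad \gamma=1-\frac Em ,\tag{1.1}
$$

where $C$, given in Eq. (3.12), involves only two of the network's rates. The rest of the dark matter is almost entirely heavy baryons. Eqs. (3.8) and (3.14) give the precise statements.

Three ideas are borrowed. Competition between dissociation and further reaction underlies Peebles' theory of recombination [12]. Thermally opened channels are familiar from forbidden annihilation [13]. Slow nucleation is known to suppress intermediates in virus capsid assembly [14]. The contributions here are the uniform error bound for the full network with time-dependent rates, and the abundance law that follows from it.

Sec. 2 derives the required facts about the spectrum. Sec. 3 solves the network, and Sec. 3.5 classifies the outcomes. Sec. 4 applies them to direct detection, and Sec. 5 concludes.

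### 1.1 Review of the Model

The dark sector is an $SU(N)$ theory, $N\equiv N_c$, that confines at $\Lambda_d$. It has one light quark and one quark of mass $m_H\gg\Lambda_d$. An asymmetry leaves a heavy quark density $n_H$, with $n_H/s\simeq4.3\times10^{-13}\,(\text{TeV}/m_H)$, and no net dark baryon number.

The meson with $n$ heavy quarks is $\pi^{(n)}$. Here "pion" means $\pi^{(1)}$ in either spin state, and "cluster" means $\pi^{(n)}$ with $2\le n\le N-1$. Fusion ends in a heavy baryon $B_H$ and a light antibaryon $B_{\bar L}$. The emitted particle $X$ is a light flavorless hadron, whose mass $m$ is called $m_{\rm light}$ in [5].

The calculation makes three physical assumptions.

1. The heavy hadrons share the plasma temperature $T$, and $X$ has its equilibrium density.
2. Baryons containing both flavors are omitted. In the constituent model of [5], the doubly heavy baryon exceeds $\pi^{(2)}$ in mass by about $(N-4)\Lambda_d$, and producing it also costs an antibaryon of mass $N\Lambda_d$. The omission is therefore reasonable for $N\ge4$ and $m$ well below $N\Lambda_d$.
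3. Collisions of three heavy hadrons are neglected, as is destruction of the deeply bound $B_H$.

## 2 Prelude to Synthesis: Binding Energies and Light States

### 2.1 Coulombic Binding Energies

As in [5], a color-antisymmetric core of $n$ heavy quarks is described at fixed 't Hooft coupling $\alpha_t$ by

$$
\mathcal H_n=\sum_i\frac{p_i^2}{2m_H}-\sum_{i<j}\frac{\alpha}{r_{ij}},\qquad \alpha=\frac{\alpha_t}{2N}\Big(1+\frac1N\Big).
$$

Its binding energy is $E_n$, with $E_1=0$ and $E_2=E=\alpha^2m_H/4$.

The spatial ground state is symmetric. In any symmetric state the internal energy is $(n-1)\langle p^2/m_H-n\alpha/2r\rangle$, where $r$ and $p$ are the relative variables of one pair. This hydrogenic operator has binding energy $n^2E/4$, of which a Gaussian trial state attains the fraction $8/3\pi$. The result is the known pair of bounds [15]

$$
\frac{2}{3\pi}\,n^2(n-1)\le\frac{E_n}{E}\le\frac14\,n^2(n-1).\tag{2.1}
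$$

In particular $E_3\le4.5E$ and $E_4\le12E$, so the estimates $6E$ and $18E$ in [5] are too large. Numerical binding energies are given in [16].

Synthesis depends on differences of the $E_n$, which Eq. (2.1) does not control at large $n$. To bound them, take a positive normalized $n$-body state $\psi(Y,x)$, where $Y$ denotes the first $n-1$ positions. Write $\psi=\phi(Y)\chi(Y,x)$ with $\int\chi^2d^3x=1$, and form the normalized trial state

$$
\Psi=\phi(Y)\,\chi(Y,x)\,\chi(Y,x').
$$

The cross terms in the kinetic energy vanish because $\int\chi\nabla_Y\chi\,d^3x=0$. Hence

$$
\langle\mathcal H_{n+1}\rangle_\Psi=2\langle\mathcal H_n\rangle_\psi-\langle\mathcal H_{n-1}\rangle_\phi-\Big\langle\frac{\alpha}{|x-x'|}\Big\rangle\le2\langle\mathcal H_n\rangle_\psi+E_{n-1}.
$$

Taking the infimum over $\psi$ gives $E_{n+1}-E_n\ge E_n-E_{n-1}$. By this convexity, splitting any core with $n\ge3$ costs

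$$
E_n-E_i-E_{n-i}\ \ge\ E_3-E_2\ \ge\ \Big(\frac{12}{\pi}-1\Big)E\simeq2.82\,E.\tag{2.2}
$$

Thus $\pi^{(2)}$ is much more fragile than every other cluster, for all $N$. Light quarks shift these energies by $O(\Lambda_d)$. The analysis below needs only that the physical splitting energies stay above $2E$ by a finite margin.

### 2.2 Light States and Detailed Balance

The light vector mesons of [5] decay in much less than a Hubble time, so inverse decays keep them in equilibrium. Assumption 1 takes $X$ to be such a state or to be in equilibrium with one. The reaction $\pi^{(2)}X\to\pi^{(1)}\pi^{(1)}$ then continues after confinement, at a rate

$$
d=d_0\,e^{-m/T}\qquad(m>E),\tag{2.3}
$$

where $d_0$ varies as a power of $T$. For example, a spinless $X$ that saturates the inelastic $s$-wave limit $\sigma=\pi/p^2$ gives $d_0=T/2\pi$.

Detailed balance fixes the fusion coefficient $a=\frac12n_H\langle\sigma v_{\rm rel}\rangle_{11}$:

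$$
\frac ad=\eta\,e^{E/T},\qquad \eta=\frac{9}{16}\,n_H\Big(\frac{4\pi}{m_HT}\Big)^{3/2}.\tag{2.4}
$$

The factor $9/16$ counts spin states. In the examples below, $\eta\sim10^{-17}$–$10^{-16}$.

## 3 Synthesis and Evolution

### 3.1 The Reaction Network

Let $y_n=n_{\pi^{(n)}}/n_H$, $y=y_1$ and $Z=\sum_{n=2}^{N-1}y_n$. Mass fractions are identified with heavy quark fractions, so $f_\pi=y$ and $f_B=1-\sum_n ny_n$. There are three classes of reaction, with rates counted per heavy quark.

* **First fusion.** The reaction $\pi^{(1)}\pi^{(1)}\leftrightarrow\pi^{(2)}X$ has net rate $I=ay^2-d\,y_2$.
* **Capture.** A cluster absorbs a pion at rate $b_nyy_n$. It becomes $\pi^{(n+1)}$, or $B_HB_{\bar L}$ if $n=N-1$. Write $b=b_2>0$, $J=byy_2$ and $F=\sum_{n\ge2}b_nyy_n$.
* **Other reactions.** Two clusters collide with coefficient $b_{ij}$, or a cluster breaks up through another channel at a rate of at most $r$. Any products that conserve heavy quark number are allowed. The total rate is $G\le\frac12\sum b_{ij}y_iy_j+rZ$.

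The coefficients may be any continuous functions of time satisfying

$$
b/\kappa\le b_n\le\kappa b,\qquad b_{ij}\le\kappa b,\qquad a\le\delta\,(d+b),\qquad r\le\delta\,b\,y,\tag{3.1}
$$

for constants $\kappa\ge1$ and $\delta$. The third condition defines a bottleneck. Evolution starts from $y(t_0)=1$. Sec. 3.3 examines these conditions for thermal rates.

### 3.2 Reduction to Two Equations

In this section $\delta$ is smaller than a constant that depends only on $N$ and $\kappa$. The constants implied by $O(\cdot)$ also depend only on $N$ and $\kappa$. In particular, they are independent of time and of $y$.

Define

$$
M=y+2y_2,\qquad W=\sum_{n=3}^{N-1}(N-n)\,y_n .
$$

Here $W$ counts the pions that the larger clusters still need in order to become baryons. Counting the effect of each reaction gives

$$
\dot y_2=I-J+O(G),\quad \dot M=-2J-F+O(G),\quad \dot W=(N-2)J-F+O(G).\tag{3.2}
$$

**Clusters remain rare.** Consider the region

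$$
y_2\le2\delta M,\qquad W\le3\kappa N^2\delta M,\tag{3.3}
$$

which contains the initial state. Within it,

$$
y=M(1+O(\delta)),\quad Z=O(\delta)\,y,\quad F=O(\delta)\,by^2,\quad G=O(\delta)\,F.\tag{3.4}
$$

The last relation follows from $G\le\frac12\kappa bZ^2+\delta byZ$ and $F\ge byZ/\kappa$. Also $M$ stays positive, since $\dot M=O(\delta)\,bM^2$.

On the boundary $y_2=2\delta M$, the inequality $y^2\le M$ gives $I\le\delta by^2$, while $J\ge2\delta by^2$. Therefore

$$
\frac{d}{dt}(y_2-2\delta M)\le\big[-\delta+O(\delta^2)\big]by^2<0 .
$$

On the other boundary, $(N-3)J\le2N\delta byM$ and $F-J\ge byW/(\kappa N)=3N\delta byM$. Therefore

$$
\frac{d}{dt}(W-3\kappa N^2\delta M)\le\big[-N\delta+O(\delta^2)\big]byM<0 .
$$

The solution cannot leave the region, and Eq. (3.4) holds at all times.

**The error terms can be given a definite sign.** Small errors might still accumulate over many reaction times. To exclude this, introduce a parameter $|\nu|\le\frac12$ and set

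$$
S_\nu=M-(1+\nu)W,\quad c=N+\nu(N-2),\quad v_\nu=\frac1{S_\nu},\quad U_\nu=v_\nu+c\,y_2v_\nu^2 .
$$

Eq. (3.2) gives $\dot S_\nu=-cJ+\nu F+O(G)$. Eq. (3.4) gives $yv_\nu=1+O(\delta)$ and $y_2v_\nu=O(\delta)$. In

$$
\dot U_\nu=(1+2cy_2v_\nu)\dot v_\nu+cv_\nu^2\dot y_2
$$

the leading terms in $J$ cancel. The result is

$$
\begin{aligned}
\dot v_\nu&=(yv_\nu)\,b\,\frac{U_\nu-v_\nu}{v_\nu}-\big[\nu+O(\delta)\big]v_\nu^2F,\\
\dot U_\nu&=c\,(yv_\nu)^2a-d\,(U_\nu-v_\nu)-\big[\nu+O(\delta)\big]v_\nu^2F,
\end{aligned}\tag{3.5}
$$

with constants uniform in $\nu$. Choose $\nu=\pm K\delta$, with $K$ larger than those constants, and label the two choices by $\pm$. Both square brackets then have the sign of $\nu$.

**Comparison.** Define the reduced system

$$
\dot v=b\,\frac{U-v}{v},\qquad \dot U=Na-d\,(U-v),\qquad v(t_0)=U(t_0)=1 .\tag{3.6}
$$

Since $U_\nu\ge v_\nu$, Eq. (3.5) implies that for some constant $p=1+O(\delta)\ge1$:

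* $(v_+,U_+)$ satisfies Eq. (3.6) with $\le$ in place of $=$ and rates $(pa,pb,d)$;
* $(v_-,U_-)$ satisfies it with $\ge$ and rates $(a/p,b/p,d)$.

Each right-hand side of Eq. (3.6) is nondecreasing in the other variable. For such a system, Kamke's theorem [17] states that a subsolution starting below a solution stays below it, and that a supersolution starting above stays above.

The required comparison solutions follow by scaling. Substitution shows that $(pv,pU)$ solves the system with rates $(pa,pb,d)$, and it starts at $(p,p)$. The same holds with $p\to1/p$. Hence

$$
v_+\le p\,v,\qquad v_-\ge v/p .\tag{3.7}
$$

Combining this with $yv_\pm=1+O(\delta)$ proves that, for all $t\ge t_0$,

$$
\boxed{\ f_\pi=\frac{1+O(\delta)}{v},\qquad Z=O(\delta)\,f_\pi,\qquad f_B=1-\big(1+O(\delta)\big)f_\pi .\ }\tag{3.8}
$$

The error is relative, so the result remains accurate when $f_\pi\ll\delta$. All cross sections and branching ratios other than $a$, $b$ and $d$ have dropped out.

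### 3.3 Endothermic Synthesis

Now let $m>E$, and define $T_*$ by $d=b$. With all rates evaluated at $T_*$, set

$$
L=\frac m{T_*},\qquad \varepsilon=e^{-L}=\frac b{d_0},\qquad \beta=\frac{b}{HL},\qquad \delta_*=\frac ab=\frac{\eta}{\varepsilon}\,\varepsilon^{\gamma},\tag{3.9}
$$

where $H$ is the Hubble rate. Typically $L\simeq30$–$40$. The ratio $\eta/\varepsilon$ compares first fusion with capture after the Boltzmann factor is removed. It is of order one if the two cross sections have similar prefactors, and is smaller in the examples below.

**Applicability.** The following estimates show when Eq. (3.1) holds. Start at the temperature $T_0$ where $e^{-E/T_0}=\eta^{1/2}$, taken to lie below confinement.

Before $T_0$, the Saha value of $y_2$ is at most $\eta^{1/2}$. The fraction already processed is then at most of order $N(b/H)(T_0/E)\eta^{1/2}$, which is below $10^{-2}$ in the examples. This sets the accuracy of the initial condition.

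At $T_0$, detailed balance and Eq. (2.2) give $r/b\lesssim e^{-2.82E/T_0}/\eta\simeq\eta^{0.41}$ for breakup by the bath. Breakup by pions costs at least $E$, so it contributes $r/by\lesssim\eta^{1/2}$. The ratio $r/by$ decreases afterward, because $v$ grows no faster than $e^{E/T}$. For comparable capture cross sections, Eq. (3.1) therefore holds with $\delta\sim\max(\delta_*,\eta^{0.41})$.

Eq. (2.2) also makes the captures exothermic for $\gamma<0.64$. For larger $\gamma$, the number of first fusions after $T_0$ is at most of order $\beta\eta^{0.9}$, and synthesis is negligible.

**A single equation.** Use $u=m/T-L$ as the time variable and freeze the power-law prefactors at $T_*$. This is the leading order in $1/L$, with expected relative corrections of order $(\gamma^{-1}+\ln v)/L$. Eq. (3.8) does not depend on this approximation.

The rates per unit $u$ are then $b=\beta$, $d=\beta e^{-u}$ and $a=\beta\delta_*e^{-\gamma u}$, and the initial time can be moved to $u=-\infty$. With $\zeta=U-v$ and $A=N\beta\delta_*$, Eq. (3.6) becomes

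$$
v'=\frac{\beta\zeta}{v},\qquad \zeta'=Ae^{-\gamma u}-\beta D\zeta,\qquad D=e^{-u}+\frac1v .\tag{3.10}
$$

Since $a/d$ increases, $\zeta\le Na/d=N\delta_*e^{(1-\gamma)u}$. Integrating $v'\le\beta\zeta$ up to $u=0$, and $U'\le Ae^{-\gamma u}$ afterward, gives

$$
v_\infty-1\le N\delta_*\Big[1+\frac{\beta}{\gamma(1-\gamma)}\Big].
$$

Appreciable synthesis behind a bottleneck therefore requires $\beta\gg1$.

In that case, define $q=\beta D\zeta e^{\gamma u}/A$, which starts at its equilibrium value $1$. Eq. (3.10) is equivalent to

$$
v'=\frac{q\,Ae^{-\gamma u}}{1+ve^{-u}},\qquad q'=\beta D\,\big[1-q+\theta_1q-\theta_2q^2\big],\tag{3.11}
$$

where

$$
\theta_1=\frac{\gamma-e^{-u}/D}{\beta D},\qquad \theta_2=\frac{N\delta_*e^{-\gamma u}}{(1+ve^{-u})^3}.
$$

These satisfy $|\theta_1|\le v/\beta$ and $0\le\theta_2\le N\delta_*$. Define

$$
C=A\int_{-\infty}^{\infty}\frac{e^{-\gamma u}\,du}{1+e^{-u}}=\frac{\pi A}{\sin\pi\gamma}=\frac{\pi N}{\sin\pi\gamma}\,\frac{\eta\,b^{\gamma}d_0^{\,1-\gamma}}{HL}\bigg|_{T_*}.\tag{3.12}
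$$

As long as $q\le2$, one has $v\le1+2C$. Both $\theta_i$ are then $O(\lambda)$, where $\lambda=1/\beta+N\delta_*/\sin\pi\gamma$. For small $\lambda$, the bracket in Eq. (3.11) is positive just below an interval $q=1+O(\lambda)$ and negative just above it, so $q$ never leaves that interval. Thus $v$ lies between two solutions of

$$
v'=\frac{Ae^{-\gamma u}}{1+ve^{-u}},\qquad v(-\infty)=1,\tag{3.13}
$$

in which $A$ is changed by a factor $1+O(\lambda)$.

**The final abundance.** Three bounds follow from Eq. (3.13).

First, $v\ge1$ gives $v_\infty\le1+C$.

Second, put $s=u-\ln v$. Then $v^\gamma v'=Ag(s)$, with $g(s)=e^{-\gamma s}/(1+e^{-s})$. Since $s'\le1$ and $s$ runs from $-\infty$ to $\infty$,

$$
\frac{v_\infty^{1+\gamma}-1}{1+\gamma}=A\int g\,du\ \ge\ A\int g\,s'\,du=C .
$$

Third, let $R=A^{1/(1+\gamma)}$. Integrate $vv'\le Ae^{(1-\gamma)u}$ up to $u=\ln R$, and $v'\le Ae^{-\gamma u}$ beyond it.

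Together these give

$$
\boxed{\ \big[1+(1+\gamma)C\big]^{\frac1{1+\gamma}}\le v_\infty\le\min\Big\{1+C,\ \frac R\gamma+\sqrt{1+\frac{2R^2}{1-\gamma}}\Big\}.\ }\tag{3.14}
$$

The bounds agree to first order at small $C$, and both scale as $C^{1/(1+\gamma)}$ at large $C$. Their limiting ratio there is $1.28$, $1.43$ and $1.42$ for $\gamma=0.1$, $0.25$ and $0.5$. Eq. (1.1) is the reciprocal of the lower bound.

At fixed masses, $C\propto(n_H/s)^{1+\gamma}$ up to logarithms. The surviving pion yield $f_\pi n_H/s$ at large $C$ is therefore independent of the primordial asymmetry, to the same accuracy.

### 3.4 Synthesis Without a Bottleneck

If $m<E$, dissociation becomes ineffective near $T=E/\ln(1/\eta)$. Eq. (3.8) still applies when $a\ll b$, as for a weakly coupled $X$.

The opposite case has an exactly solvable idealization. Start from pions, neglect dissociation, and give every pair the same coefficient $b$. Let $\pi^{(i)}\pi^{(j)}$ produce $\pi^{(i+j)}$ if $i+j<N$, and otherwise $B_HB_{\bar L}$ together with the remainder $\pi^{(i+j-N)}$. With $\tau=\int b\,dt$,

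$$
\frac{dy_n}{d\tau}=\frac12\sum_{i+j\equiv n\ ({\rm mod}\ N)}y_iy_j-y_n\sum_jy_j,\qquad 1\le i,j,n\le N-1 .
$$

Smoluchowski's solution for unlimited growth is $c_j=(1-x)^2x^{j-1}$, with $x=\tau/(2+\tau)$ [18]. Summing his equations over each residue class modulo $N$ gives the system above, because collisions with the zero class cancel between gain and loss. Hence

$$
y_n=\frac{(1-x)^2x^{n-1}}{1-x^N},\qquad f_B=\frac{N(1-x)\,x^{N-1}}{1-x^N}.\tag{3.15}
$$

At late times every $y_n$ approaches $2/(N\tau)$. At large $N$, half of the mass is in baryons once $\tau\simeq1.6N$.

For $N=4$ and $f_\pi=4\%$, Eq. (3.15) gives mass fractions of $(4,7,9,80)\%$ for $\pi^{(1)},\pi^{(2)},\pi^{(3)},B_H$. This is close to the numerical boundary between Regions II and III in Table 3 of [5], which is $(4,5,11,80)\%$.

### 3.5 Synthesis Results

The outcomes fall into three regimes.

**Mixed.** Without a bottleneck, clusters can be as abundant as pions, as in Eq. (3.15). Regions I–III of [5] have this character. Eq. (3.8) excludes such compositions when $\delta\ll1$. For $\eta/\varepsilon\lesssim1$, they can extend above $m=E$ only by a few times $E/L$.

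**Depleted.** For $\delta\ll1$ and $C\gg1$, baryons dominate even though the first fusion is endothermic. Here $f_\pi\propto C^{-1/(1+\gamma)}$, and clusters are rarer than pions by a further factor of $\delta$. None of the five regions of [5] has this composition.

**Protected.** For $\delta\ll1$ and $C\lesssim1$, pions dominate, with $f_B\simeq C$ at small $C$ up to the errors stated above. This regime corresponds to Regions IV and V of [5].

By Eq. (3.14), $v_\infty=2$ occurs for $1\le C\le(2^{1+\gamma}-1)/(1+\gamma)$. The condition for pions to make up most of the dark matter is therefore $\gamma\gtrsim\gamma_c$, where

$$
\gamma_c=\frac1L\ln\Big[\frac{\pi N\beta\,\eta}{\varepsilon\sin\pi\gamma_c}\Big].\tag{3.16}
$$

This replaces the criterion $m\gtrsim E$ of [5]. The uncertain cross sections enter only through logarithms.

Table 1 evaluates these formulas for $N=4$ and strong rates. It uses $d_0=T/2\pi$, a capture cross section $\pi/\Lambda_d^2$, and $g_*=10.75$.

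| | $m_H=100$ GeV | $m_H=750$ GeV |
|---|---|---|
| $\Lambda_d$, $m$ (GeV) | 0.1, 0.13 | 0.3, 0.67 |
| $T_*$ (MeV), $L$ | 4, 32.5 | 20, 33.7 |
| $\beta$ | $2.2\times10^4$ | $1.3\times10^3$ |
| $\eta/\varepsilon$ | 0.016 | 0.004 |
| $A/\varepsilon^\gamma$ | 1400 | 20 |
| $f_\pi$ at $\gamma=0.1$ | 0.002–0.003 | 0.13–0.14 |
| $f_\pi$ at $\gamma=0.2$ | 0.08–0.11 | 0.89 |
| $f_\pi$ at $\gamma=0.3$ | 0.76–0.77 | 0.997 |
| $m/E$ at $\gamma_c$ | 1.36 | 1.17 |

*Table 1: Surviving pion fractions, with ranges from Eq. (3.14). Freezing the prefactors adds an uncertainty of tens of percent in $C$, comparable to a shift of $0.01$ in $\gamma$.*

## 4 Implications for Direct Detection

The inelastic recoil rate is proportional to $f_\pi$ times the square of the kinetic mixing. A fit normalized to $f_\pi=1$, such as that of [3], requires a mixing larger by $f_\pi^{-1/2}$ if synthesis has occurred.

The benchmark of [3] has $m_H=750$ GeV and $\Lambda_d\simeq0.3$ GeV. The one-loop coupling of [5], evaluated at the scale $\alpha m_H$, gives $E\simeq0.60$, $0.38$ and $0.27$ GeV for $N=4$, $5$ and $6$. With the mass $m$ and the rates of Table 1, $N=4$ has $\gamma\simeq0.1$ and $f_\pi\sim0.1$, while $N=5$ and $6$ are protected.

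These numbers are illustrative, since $E$ and $m$ have hadronic uncertainties comparable to their difference. They also omit dark photon emission, which would add terms to $a$ and $d$ in Eq. (3.6).

One consequence does not depend on those numbers. Ref. [5] suggested that $\pi^{(3)}$ could supply the inelastic signal in a baryon-dominated halo. Behind a bottleneck, Eq. (3.8) makes every cluster rarer than the pion by $O(\delta)$, however complete the synthesis is.

## 5 Conclusion

For any $N_c\ge4$ and any rates obeying Eq. (3.1), the CiDM network reduces to Eq. (3.6) with a uniformly small relative error. For an endothermic first fusion, the composition is set near $T\simeq m/35$, well below confinement. At leading order in $1/L$ it depends only on $\gamma$ and $C$. An endothermic threshold alone does not guarantee that the pions survive, and Eq. (3.16) gives the margin required.

The reduction and the bounds are proved for the stated equations. Their use in the gauge theory rests on the assumptions of Sec. 1.1 and the estimates of Sec. 3.3. The case $N_c=3$, where mixed-flavor baryons compete, is not covered. A prediction for a given theory requires two energies, $E$ and $m$, and two cross sections, $\pi^{(2)}X$ dissociation and $\pi^{(1)}\pi^{(2)}$ capture.
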